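\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[]{Fair Districts and Short Fences: a Wasserstein\\ formula for equitable partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equitable partition, Wasserstein distance, perimeter, random matching.}
\subjclass[2020]{49Q22, 52C45, 60D05}

\begin{abstract} Let $ka$ red and $kb$ blue points lie in the unit square, and let $L$ be the least length of fence that divides the square into $k$ connected districts with $a$ red and $b$ blue points each. We show that
$$ k\, W_1(\mu,\nu) - 2 \leq L \leq k\, W_1(\mu,\nu) + C\big(\sqrt{k} + S\big),$$
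where $\mu,\nu$ are the empirical measures of the two colors and $S$ is the length of the shortest polygon separating them. In particular, $L/k = W_1(\mu,\nu)+o(1)$ for every configuration as long as $\min(a,b) = o(k)$, and this range is optimal. For uniformly random points and $a=b=n$, a fence of length $O(\sqrt{k})$ suffices on average exactly when $n \gtrsim \log k$.
\end{abstract}

\maketitle

\section{Introduction and Results}
\subsection{Introduction.} Suppose that $ka$ red points and $kb$ blue points, all distinct, lie in $Q=(0,1)^2$. They could be the voters of two parties, or the producers and consumers of some good. We wish to divide $Q$ into $k$ connected districts, each of which receives $a$ red and $b$ blue points. How long do the borders have to be?

A \emph{fence} is a finite union $\Gamma$ of line segments that avoids the points. We write $|\Gamma|$ for its length and call the components of $Q \setminus \Gamma$ its \emph{faces}. The fence is \emph{fair} if it has $k$ faces, each with $a$ red and $b$ blue points. The quantity of interest is
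$$ L = \inf \left\{ |\Gamma| : \Gamma \mbox{ is a fair fence} \right\}.$$

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=1.2]
\draw [thick] (0,0) rectangle (6,1.4);
\draw [very thick] (1,1.4) -- (1,0.12) -- (5,0.12) -- (5,1.4);
\draw [very thick] (2,1.4) -- (2,0.24) -- (4,0.24) -- (4,1.4);
\foreach \x in {0,1,2}{
\filldraw (\x+0.35,0.6) circle (0.05);
\filldraw (\x+0.65,1.05) circle (0.05);
\draw (\x+3.35,0.6) circle (0.05);
\draw (\x+3.65,1.05) circle (0.05);}
\end{tikzpicture}
\caption{Three fair districts. Neighboring corridors share a wall.}
\end{figure}

Existence is well understood. Kaneko \& Kano \cite{kk} conjectured that, for points in general position, the districts can even be chosen convex. This was proved by Bespamyatnikh, Kirkpatrick \& Snoeyink \cite{bks}, by Ito, Uehara \& Yokoyama \cite{iuy} and by Sakai \cite{sakai}; see \cite{ah} for higher dimensions and \cite{soberon} for the connection with gerrymandering. A convex district has perimeter at most 4, so these results give $L \leq 2k$. If one only asks for districts of equal area, the honeycomb theorem of Hales \cite{hales} gives a length of about $12^{1/4}\sqrt{k}$. That fairness between two parties can be incompatible with compact districts was shown by Alexeev \& Mixon \cite{am}.

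These results do not say where $L$ lies for a given configuration. We have not seen this question posed or answered in print, and $2k$ is the only general upper bound we know from the literature. The answer rests on the following picture.
\begin{quote}
A good district consists of a red neighborhood, a blue neighborhood and a narrow corridor between them. Corridors that run side by side need only one wall each, so the fence should cost as much as moving the red points to the blue points in loads of one district.
\end{quote}

\subsection{Main Results.} Let $\mu$ and $\nu$ be the uniform probability measures on the red and the blue points, and let
$$ W_1 = W_1(\mu,\nu) = \min_{\gamma} \int |x-y| \, d\gamma(x,y),$$
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Let $S$ be the infimum of the lengths of simple closed polygons that have one color inside and the other outside (the red-blue separation problem, see \cite{er}). Throughout, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ are universal.

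\begin{theorem} For all $k,a,b \geq 1$ and all configurations of points,
$$ k\, W_1 - 2 \leq L \leq k\, W_1 + C\big(\sqrt{k} + S\big).$$
\end{theorem}

The lower bound is elementary. The content of the theorem is that it is attained, with the same leading constant, without any assumption on how the points are distributed. If the two colors live on opposite sides of a fixed polygon, then $L = kW_1 + O(\sqrt k)$ however many points there are.

The term $S$ can always be controlled. By a classical estimate (see Few \cite{few}),
\begin{equation} \label{few}
\mbox{$t$ points in a set of diameter $d$ lie on a closed polygon of length $\lesssim d\sqrt{t}$.}
\end{equation}
We can thus join the points of the rarer color by a tree of length $\lesssim \sqrt{k \min(a,b)}$ that avoids the other points. The boundary of a thin neighborhood of this tree separates the colors, which gives the following.

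\begin{corollary} For every configuration,
$$ |L - k\,W_1| \lesssim \sqrt{k \min(a,b)}.$$
In particular, if $\min(a,b) = o(k)$ and $\mu,\nu$ converge weakly to $\mu_0,\nu_0$ as $k \to \infty$, then $L/k \to W_1(\mu_0,\nu_0)$.
\end{corollary}

Neither error term in Theorem 1 can be dropped, and the Corollary is sharp.

\begin{proposition} Let $a=b=n$.
\begin{enumerate}
\item For all $k \geq 1$ and $n \geq 2$ there is a configuration with
$$ S \leq 3 \qquad \mbox{and} \qquad L \geq k\,W_1 + c\sqrt{k} - 2.$$
\item If $4^6 \leq n \leq k$ are powers of $4$, there is a configuration with
$$ L \geq k\,W_1 + c\sqrt{kn} - 2.$$
\end{enumerate}
\end{proposition}

Taking $n=k$ shows that $L/k = W_1 + o(1)$ can fail when $\min(a,b)$ is comparable to $k$. We do not determine $L$ for arbitrary mixed configurations in that regime, see \S 5.1.

\subsection{Application to well-mixed populations.} One might expect fairness to be free when both colors are spread uniformly at random. The relevant transport cost is known.

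\begin{theorem*}[Ajtai, Koml\'os \& Tusn\'ady \cite{akt}] If $\mu$ and $\nu$ are the empirical measures of two independent samples of $N \geq 2$ independent uniform points in $Q$, then
$$\mathbb{E}\, W_1(\mu,\nu) \asymp \sqrt{\frac{\log N}{N}}.$$
\end{theorem*}

Together with the Corollary, this gives $\mathbb{E}\,L \asymp \sqrt{k \log k}$ for districts of bounded size. For larger districts it is wasteful to separate the colors completely. Separating only the local surplus leads to the correct order for all sizes.

\begin{theorem} Let $a=b=n$ and let all $2kn$ points be independent and uniform in $Q$. For all sufficiently large $k$ and all $n \geq 1$,
$$ \mathbb{E}\, L \asymp \sqrt{k} \left( 1 + \sqrt{\frac{\log k}{n}} \right).$$
Moreover, if $k \to \infty$ and $n = o(\log k)$, then $\mathbb{E}\,L = (1+o(1))\, k\, \mathbb{E}\,W_1$.
\end{theorem}

A random population can therefore be divided fairly, at a constant multiple of the cost of a honeycomb, precisely when the districts have $\gtrsim \log k$ inhabitants.

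\section{Proof of Theorem 1}

\subsection{Outline.} After the lower bound, we build a road network of length $\lesssim 1/\varepsilon$ on which the optimal transport can be carried out with an additive loss $\lesssim \varepsilon$, and we reduce the network to a tree. Walking around the tree, we collect the points of each color into groups of the right size. The groups are then joined in pairs by corridors along the tree. In the end $\varepsilon \asymp k^{-1/2}$.

Cutting a tour into consecutive loads is a standard device in vehicle routing, see Haimovich \& Rinnooy Kan \cite{hr}, and Chalasani \& Motwani \cite{cm} combine it with a matching between red and blue loads. Short networks with small additive detours were studied by Aldous \& Kendall \cite{ak}. In our setting the districts must in addition be disjoint, and no constant factor may be lost on the transport term.

Three reductions will be used for the upper bound.
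\begin{enumerate}
\item Faces without any points are allowed. Such a face can be merged with a neighbor by removing a piece of the fence.
\item The fence may be drawn in $(-1,2)^2$. Compressing two end intervals in each coordinate gives a 1-Lipschitz piecewise linear homeomorphism onto $Q$ that fixes all the points.
\item The points have distinct first coordinates, and none lies on a line through two rational points. Indeed, a small displacement of the points is realized by a piecewise linear homeomorphism with bi-Lipschitz constant close to 1, so $L$, $S$ and $W_1$ depend continuously on the configuration.
\end{enumerate}

\subsection{The lower bound.} Let $\Gamma$ be a fair fence and $D$ one of its faces. Since $D$ is connected, every line through $\conv D$ meets $D$, and so meets $\partial D$ at least twice. Crofton's formula gives $\per (\conv D) \leq |\partial D|$. Apart from finitely many exceptions, a point of $\Gamma$ borders at most two faces and a point of $\partial Q$ borders one. Hence
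\begin{equation} \label{diam}
 2\sum_D \diam D \leq \sum_D \per(\conv D) \leq 2|\Gamma| + 4.
\end{equation}
Every face has $\mu(D) = \nu(D) = 1/k$. Transporting inside the faces, we obtain $k W_1 \leq \sum_D \diam D \leq |\Gamma| + 2$.

\subsection{A short road network.} Let $1/\varepsilon$ be a power of 2 and divide $Q$ into squares of side $\varepsilon$. An \emph{$\varepsilon$-network} $G$ consists of the boundaries of these squares together with finitely many of their chords. Its faces are convex. We write $d_G$ for the path distance in $G$, and $\bar x$ for the lower left corner of the square containing $x$.

\begin{lemma} Let $\gamma$ be an optimal coupling. There is an $\varepsilon$-network $G$ with rational vertices and $|G| \lesssim 1/\varepsilon$ such that
$$ d_G(\bar x, \bar y) \leq |x-y| + C \varepsilon \qquad \mbox{for all } (x,y) \in \operatorname{supp} \gamma.$$
\end{lemma}

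\begin{proof} Consider the segments $[x,y]$ with $(x,y) \in \operatorname{supp} \gamma$. No two of them cross transversally at an interior point of both: otherwise $|x-y'| + |x'-y| < |x-y| + |x'-y'|$, and $\gamma$ could be improved. We treat the segments with slope in $[-1,1]$; for the others the coordinates are exchanged. For $j \geq 0$ put
$$ r_j = 2^j \varepsilon \qquad \mbox{and} \qquad \delta_j = 2^{\lfloor j/3 \rfloor} \varepsilon.$$
Let $[\alpha,\beta]$ be the horizontal projection of a segment. If $\beta - \alpha < 4 \varepsilon$, the grid already contains a suitable path. Otherwise choose $m \geq 0$ with $4r_m \leq \beta-\alpha < 8 r_m$. For $0 \leq j \leq m$ let $\alpha_j$ and $\beta_j$ be the multiples of $r_j$ with
$$ \alpha + r_j \leq \alpha_j < \alpha + 2r_j \qquad \mbox{and} \qquad \beta - 2r_j < \beta_j \leq \beta - r_j.$$
Then $\alpha_0 < \dots < \alpha_m < \beta_m < \dots < \beta_0$. Take the points of the segment above $\alpha_j$ and $\beta_j$, round their heights down to multiples of $\delta_j$, and join the resulting grid vertices in order. The pieces of this path above $[\alpha_j, \alpha_{j+1}]$ and $[\beta_{j+1},\beta_j]$ are called the left and right piece of level $j$. The piece above $[\alpha_m,\beta_m]$ is the middle piece and has level $m$. The projection of a piece of level $j$ has endpoints in $r_j \mathbb{Z}$ and length between $r_j$ and $5r_j$. Let $G$ be the union of the grid and all these paths.

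We first bound the length of one path. Let $u$ be the unit direction of the segment. A piece of level $j$ is a vector $\ell u + w$, where $\ell \geq r_j$ is its length before rounding and $w$ is the difference of the displacements of its two ends, so $|w| \leq 2\delta_j$. We have
$$ |\ell u + w| \leq \ell + u \cdot w + \frac{|w|^2}{2\ell}.$$
The terms $\ell$ add up to at most $|x-y|$, and the terms $u \cdot w$ telescope to at most $\varepsilon$. There are at most two pieces of each level, so the last terms contribute
$$ \lesssim \sum_j \frac{\delta_j^2}{r_j} \leq \varepsilon \sum_j 2^{-j/3} \lesssim \varepsilon.$$
The ends of the path are within grid distance $C\varepsilon$ of $\bar x$ and $\bar y$. This proves the estimate for $d_G$.

It remains to bound $|G|$. Fix a level $j$, a type (left, right or middle) and one of the $\lesssim 1/r_j$ possible projections $I$. Every segment that produces such a piece has a pair of heights above the two ends of $I$. Since the segments do not cross, these pairs form a chain in the coordinatewise order, and they still do after rounding. A chain in $(\delta_j \mathbb{Z} \cap [0,1])^2$ has at most $2/\delta_j + 1$ elements. So there are $\lesssim 1/\delta_j$ distinct pieces, each of length $\lesssim r_j$, and
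$$ |G| \lesssim \frac{1}{\varepsilon} + \sum_j \frac{1}{r_j} \cdot \frac{1}{\delta_j} \cdot r_j \lesssim \frac{1}{\varepsilon}. \qedhere$$
\end{proof}

\subsection{From the network to a tree.} \label{sec:tree} Sweep each face of $G$ from left to right, and cut it by a vertical chord whenever $a$ red or $b$ blue points have been passed since the previous cut. This takes at most $2k$ cuts, each of length at most $\varepsilon$. We obtain a connected plane graph $G'$ with
\begin{equation} \label{gprime}
|G'| \leq |G| + 2k\varepsilon.
\end{equation}
We call its faces \emph{cells}. Each cell is convex and contains at most $a$ red and at most $b$ blue points.

Choose a corner $v_K$ of every cell $K$. It lies on the boundary or on a chord of the grid square containing $K$, and so $d_G(v_K, \bar x) \leq 4\varepsilon$ for $x \in K$. By Lemma 1 there is a flow on $G'$ from $\sum_K \mu(K) \delta_{v_K}$ to $\sum_K \nu(K)\delta_{v_K}$ of cost at most $W_1 + C\varepsilon$. Here the cost of a flow $f$ is $\sum_e |e|\, |f(e)|$.

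If the support of the flow contains a cycle, we add a multiple of the circulation around it. The cost is an affine function of this multiple until some $f(e)$ vanishes. Moving in a direction in which the cost does not increase, we therefore remove an edge from the support. After finitely many steps the support is a forest, which we extend to a spanning tree $T$ of $G'$.

On a tree the flow is determined by its sources and sinks. For an edge $e$ of $T$, let $A_e$ be the union of the cells $K$ for which $v_K$ lies on one given side of $e$ in $T$. Then
\begin{equation} \label{tree}
\sum_{e \in T} |e| \, |\mu(A_e) - \nu(A_e)| \leq W_1 + C \varepsilon.
\end{equation}

\subsection{Forming groups.} \label{sec:groups} In the interior of each cell $K$ fix a closed convex polygon $K^{\circ}$ whose interior contains all the points of $K$. Join it to $v_K$ by a shortest segment, its \emph{stem}. This produces a plane tree with the polygons $K^\circ$ hanging from it as leaves. Walk once around this tree, starting next to a vertex of $T$, and order the cells as they are met. If we take $A_e$ on the side of $e$ away from the starting vertex, then $A_e$ consists of consecutive cells.

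List the red points in the order of the cells, and from left to right within a cell. Divide the list into $k$ consecutive \emph{groups} of $a$ points, and call the first point of each group its \emph{leader}. Do the same for the blue points, with groups of $b$. A cell contains at most one leader of each color.

Let $F(e)$ be the number of red leaders in $A_e$ minus the number of blue leaders in $A_e$. The red points of $A_e$ are $ka\, \mu(A_e)$ consecutive entries of the list, so the number of leaders among them differs from $k \mu(A_e)$ by at most 1. The same holds for the blue points, and therefore
\begin{equation} \label{round}
|F(e)| \leq k\, |\mu(A_e) - \nu(A_e)| + 2.
\end{equation}

\subsection{Dividing a single cell.} A cell may be shared by several groups, and each of them has to be reached from prescribed places on its boundary. The next lemma does this at the price of a constant factor. A \emph{disc} is a closed region bounded by a simple polygon.

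\begin{lemma} Let $A$ be a disc and let $H \subset A$ be a connected finite union of segments containing $\partial A$. Suppose that finitely many points of $A \setminus H$ and finitely many points of $\partial A$, the ports, are labeled. Assume that
\begin{enumerate}
\item there are at most six labels, and each occurs at some port,
\item points in the same component of $A \setminus H$ have the same label,
\item no four ports carry labels $X,Y,X,Y$ in cyclic order, with $X \neq Y$.
\end{enumerate}
Then $A$ can be cut into discs of total perimeter $\lesssim |H|$, one for each label, such that each disc contains a neighborhood in $A$ of all points and ports with its label.
\end{lemma}

\begin{proof} Suppose there is more than one label. By (3) the labels form a non-crossing partition of the ports, so there is a label $X$ whose ports are consecutive. Let $\sigma \subset \partial A$ be a closed arc containing these ports and no others.

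Take a slightly smaller disc $A_0$ in the interior of $A$ that still has all labeled points of $A \setminus H$ in its interior. The graph $H_0 = (H \cap A_0) \cup \partial A_0$ is connected, because every point of $H \cap A_0$ is joined to $\partial A$ within $H$. Its bounded faces are therefore simply connected. Take a spanning tree of $H_0$ and attach it to $\sigma$ by an arc through $A \setminus A_0$. In every face that contains points labeled $X$, take a slightly smaller disc containing these points, and attach it to a vertex of $H_0$ by a short arc inside the face.

The arc $\sigma$, the tree, these discs and the attaching arcs form a contractible polygonal set. It meets $\partial A$ only in $\sigma$, and the labeled points it contains are exactly those labeled $X$. Each edge of $H_0$ is used a bounded number of times. A thin polygonal neighborhood of this set in $A$ is thus a disc $D$ of perimeter $\lesssim |H|$ that meets $\partial A$ in one arc. We assign $D$ to $X$.

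The closure $A'$ of $A \setminus D$ is again a disc. The set $H' = (H \cap A') \cup \partial A'$ is connected, has length $\lesssim |H|$, and satisfies the assumptions for the remaining labels. We are done after at most five such steps.
\end{proof}

\subsection{Rails and corridors.} \label{sec:wire} Thicken the tree: replace each vertex of $T$ by a polygon of diameter at most $\eta$, and each edge and each stem by a still thinner strip. The parameter $\eta$ will tend to 0 with everything else fixed. We draw two systems of disjoint arcs.

\emph{Corridors} run inside the thickened tree. In the strip of an edge $e$ draw $|F(e)|$ parallel arcs, directed away from the side of $A_e$ if $F(e)>0$ and towards it otherwise. In the stem of $K$ draw one arc for each leader in $K$, directed away from $K^{\circ}$ for a red leader and towards $K^{\circ}$ for a blue one. By the definition of $F$, equally many arcs enter and leave each vertex polygon. We match them inside the polygon without crossings, by repeatedly joining an entering and a leaving arc that are neighbors among those not yet matched. No closed loop arises, since a loop in a tree would traverse some edge in both directions. We obtain $k$ disjoint corridors, and they match the red leaders with the blue leaders.

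\emph{Rails} run just outside the thickened tree. There are two of them, one red and one blue, and they follow the walk side by side from each polygon $K^{\circ}$ to the next. A section of the red rail belongs to the last red group whose leader has been passed, and likewise for blue. Before the first leader, a rail belongs to an auxiliary empty group.

At $K^{\circ}$ the arcs end in the following order: the outer and the inner arriving rail, then the corridors, then the inner and the outer departing rail. These endpoints are the ports, and each is labeled by its group. We are free to decide which color departs on the inner rail. Let $X$ and $Y$ be the groups on the outer and the inner arriving rail, and let $X'$ and $Y'$ be the next groups of the same colors. We use the following rule.
$$
\begin{array}{l|c|c|c}
\mbox{leaders in } K & \mbox{arriving} & \mbox{corridors} & \mbox{departing} \\ \hline
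\mbox{none} & X \;\; Y & & Y \;\; X \\
\mbox{that of } X' & X \;\; Y & X' & X' \;\; Y \\
\mbox{that of } Y' & X \;\; Y & Y' & Y' \;\; X \\
\mbox{both} & X \;\; Y & X' \;\; Y' & Y' \;\; X'
\end{array}
$$
If the corridors in the last row come in the opposite order, we reverse the departing rails as well. No row contains an alternating pattern, so assumption (3) of Lemma 2 holds. Every point in $K$ belongs to a group that appears in its row.

Fix a simple polygon $\Sigma$ separating the colors. Let $H_K$ consist of $\partial K^{\circ}$, of $\Sigma \cap K^{\circ}$, and of a vertical chord of $K^\circ$ immediately to the left of each leader. If $\Sigma$ lies in the interior of $K^{\circ}$, add a segment that joins it to $\partial K^{\circ}$ and avoids the points. Then $H_K$ is connected, it separates points of different groups, and
\begin{equation} \label{hk}
\sum_K |H_K| \lesssim \sum_K \big( \per K + |\Sigma \cap K^{\circ}| \big) \leq 2|G'| + |\Sigma|.
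\end{equation}
Lemma 2 cuts each $K^{\circ}$ into discs, one for each group present. The discs of a group are linked by its sections of rail, and the disc containing the leader is linked to a corridor.

\subsection{Measuring the fence.} \label{sec:count} Divide the strip of each edge $e$ with $F(e) \neq 0$ lengthwise into $|F(e)|$ open lanes, one around each corridor. The lanes have $|F(e)|+1$ long walls in total. For the $i$-th matched pair of groups, let $U_i$ be the union of
\begin{enumerate}
\item the interiors of the discs of the two groups,
\item the lanes through which their corridor runs, and
\item a very thin open polygonal neighborhood of their rails and their corridor.
\end{enumerate}
The sets $U_1, \dots, U_k$ are open, connected and disjoint, and each contains exactly $a$ red and $b$ blue points. They are therefore faces of $\Gamma = \bigcup_i \partial U_i$, and all other faces are empty.

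The rails and stems have total length $\lesssim |G'|$, and the part of $\Gamma$ near the vertex polygons has length tending to 0 with $\eta$. Hence
\begin{equation} \label{master}
L \leq \sum_{e \in T} |e| \, |F(e)| + C |G'| + C \sum_K |H_K|.
\end{equation}
Inserting \eqref{round}, \eqref{tree}, \eqref{hk} and \eqref{gprime}, we arrive at
$$ L \leq k\, W_1 + C \left( k \varepsilon + \frac{1}{\varepsilon} + |\Sigma| \right).$$
We choose $\varepsilon \asymp k^{-1/2}$ and take the infimum over $\Sigma$. This proves Theorem 1. \qed

\section{Proof of the Proposition}
Write $N = kn$. In the first example the points of a district cannot all sit at the two ends of its corridor. In the second the colors are so finely mixed that a district carries only a small surplus, unless it pays for sorting them.

\begin{proof}[Proof of (1).] Place $N$ red points in $(0,1/2) \times (0,1)$ at mutual distances $\gtrsim N^{-1/2}$, and obtain the blue points by translating them by $(1/2,0)$. Then $W_1 = 1/2$ and $S \leq 3$.

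Let $D$ be a face of a fair fence $\Gamma$. Let $x_1, \dots, x_n$ be its red points, $p$ their mean, and $q$ the mean of its blue points. A maximum of numbers with mean zero is at least half their mean absolute value, so the support function $h$ of $\conv D$ satisfies
$$ h(\theta) \geq p \cdot \theta + \frac{1}{2n} \sum_{j=1}^n |(x_j - p) \cdot \theta| \qquad \mbox{and} \qquad h(\theta) \geq q \cdot \theta.$$
We use the first inequality on the half circle where $(p-q)\cdot \theta \geq 0$ and the second on the other half. Cauchy's formula gives
$$ \per(\conv D) = \int_{\mathbb{S}^1} h \geq 2|p-q| + \frac1n \sum_{j=1}^n |x_j - p|.$$
For small $c$, a ball of radius $c\sqrt{n/N} = c/\sqrt{k}$ contains at most $n/2$ red points. The last term is thus $\gtrsim 1/\sqrt{k}$. The vectors $q-p$ of the $k$ faces add up to $(k/2,0)$. Summing over the faces and using \eqref{diam}, we get $2|\Gamma| + 4 \geq 2kW_1 + c\sqrt{k}$.
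\end{proof}

\begin{proof}[Proof of (2).] Put $m = \sqrt{N}/8$ and $w = m/(64k)$. Then $m$ and $mw = n/4096$ are integers, and $1/w = 512 \sqrt{k/n}$ is an even integer. Divide $Q$ into $m^2$ squares, and place a cluster of 128 points within distance $\eta$ of each center. Divide $Q$ also into vertical stripes of width $w$, alternately positive and negative. A cluster has 65 red and 63 blue points in a positive stripe, and 63 red and 65 blue points in a negative one. Below, $o(1)$ refers to $\eta \to 0$ and is uniform in the fence. Moving the surplus of each positive cluster to the adjacent stripe shows that
$$ W_1 \leq \frac{m^2 w}{N} + o(1) = \frac{w}{64} + o(1).$$

Let $\Gamma$ be a fair fence, and call a cluster \emph{broken} if it meets two faces. Every face has more than 128 points and so meets at least two clusters. Around the center of a broken cluster, every circle with radius between $\eta$ and $1/(2m)$ therefore meets two faces, and hence meets $\Gamma$. For small $\eta$ it follows that at most $3m|\Gamma|$ clusters are broken.

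Let $\phi(x) = \pm \operatorname{dist}(x_1, w \mathbb{Z})$, with the sign of the stripe. This function is 1-Lipschitz, its oscillation is $w$, and the mean of $|\phi|$ over the centers is at least $w/4$. Thus
$$ \sum_{x \text{ red}} \phi(x) - \sum_{y \text{ blue}} \phi(y) \geq \frac{m^2 w}{2} - o(1) = \frac{nkw}{128} - o(1).$$
The left-hand side does not change if, in each face $D$, we subtract from $\phi$ one of its values on $D$. After this subtraction, an unbroken cluster in $D$ contributes at most $2 \diam D + o(1)$, and $D$ contains at most $n/64$ such clusters. A broken cluster contributes at most $128w$. By \eqref{diam},
$$ \frac{nkw}{128} - o(1) \leq \frac{n}{32}(|\Gamma|+2) + 384\, m w\, |\Gamma| \leq \frac{n}{8} (|\Gamma| + 2).$$
Hence $L + 2 \geq kw/16 - o(1)$, while $kW_1 \leq kw/64 + o(1)$. Since $kw = \sqrt{N}/512$, the claim follows for small $\eta$.
\end{proof}

\section{Proof of Theorem 2}
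Let $N = kn$. We will show that, for every integer $M \geq 1$,
\begin{equation} \label{random}
\max\big( k\, \mathbb{E}\,W_1, \; c \sqrt{k} \big) - 2 \leq \mathbb{E}\, L \leq \Big(1 + \frac2M\Big) k\, \mathbb{E}\,W_1 + C M^2 \sqrt{k}.
\end{equation}
By \cite{akt} we have $k\, \mathbb{E}\,W_1 \asymp \sqrt{k (\log k + \log n)/n}$, so $M=1$ gives the first claim. If $n = o(\log k)$, then $\sqrt{k} = o(k\, \mathbb{E}\,W_1)$, and letting $M \to \infty$ slowly gives the second.

\subsection{The lower bound.} Theorem 1 gives $\mathbb{E}\,L \geq k\, \mathbb{E}\,W_1 - 2$. Now let $t = (4\pi k)^{-1/2}$, and let $P$ be the number of ordered pairs of distinct points at distance at most $t$. Then $\mathbb{E}\,P \leq 4 \pi N^2 t^2 = kn^2$. A face of diameter at most $t$ contains $2n(2n-1) \geq 2n^2$ such pairs. By \eqref{diam},
$$ L + 2 \geq t \left( k - \frac{P}{2n^2} \right),$$
and the expectation of the right-hand side is at least $tk/2 \gtrsim \sqrt{k}$.

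\subsection{A network that ignores the colors.} We condition on the set of all $2N$ locations, so that the red points form a uniformly random half of it. Take $\varepsilon \asymp k^{-1/2}$. In place of Lemma 1 we use portals, as in Arora \cite{arora}: mark the points of $(\varepsilon/M)\mathbb{Z}^2$ on the grid lines, and in each grid square draw all chords between marked points. This $\varepsilon$-network $G$ has length $\lesssim M^2/\varepsilon$.

A segment $[x,y]$ crosses the grid at most $2|x-y|/\varepsilon + 2$ times. Moving a crossing to the nearest marked point adds at most $\varepsilon/M$ to the length, and so
$$ d_G(\bar x, \bar y) \leq \Big( 1 + \frac2M \Big) |x-y| + C\varepsilon.$$
With at most $2k$ vertical cuts we obtain a graph $G'$, with $|G'| \lesssim M^2 \sqrt{k}$, in which every cell contains at most $n$ points. The cells do not depend on the colors. We construct the tree $T$ and order the cells as in \S\ref{sec:tree} and \S\ref{sec:groups}. Then \eqref{tree} holds with $(1+2/M)W_1$ in place of $W_1$.

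\subsection{Extracting the surplus.} Let $N_K$ be the number of points in a cell $K$, and let $s_K \geq 0$ be the amount by which the majority color exceeds the other. The colors of distinct points are negatively correlated, and thus $\mathbb{E}\,s_K^2 \leq N_K$.

Suppose $s_K>0$. By \eqref{few}, the at least $N_K/2$ points of the majority color lie on a closed polygon of length $\lesssim \sqrt{N_K} \diam K$, whose vertices we may take to be these points. By averaging, some $s_K$ consecutive ones lie on a path of length $\lesssim s_K N_K^{-1/2} \diam K$. We call them the \emph{surplus} points of $K$. All other points are \emph{neutral}, and each cell has equally many neutral points of each color.

Surround each surplus point by a tiny square. Join these squares along the path, avoiding all points, and join one of them to $\partial K^{\circ}$. Together with $\partial K^{\circ}$ this is a connected set $H_K$ that isolates every surplus point. If $s_K=0$, put $H_K = \partial K^{\circ}$. Since $\mathbb{E}\,s_K \leq \sqrt{N_K}$,
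\begin{equation} \label{hk2}
\mathbb{E} \sum_K |H_K| \lesssim \sum_K \per K \leq 2|G'|.
\end{equation}

\subsection{A third rail.} The total number of red surplus points equals the total number of blue surplus points. Let $r \in \{0, \dots, n-1\}$ be this number modulo $n$. List the red surplus points in the order of the cells. The first $r$ of them form an initial group $R_0$, and the others form consecutive groups of $n$, each with its first point as leader. Treat the blue surplus points in the same way, with initial group $B_0$. There are equally many red and blue leaders, and at most one in any cell. The neutral points do not contribute to $\mu(A_e) - \nu(A_e)$, so \eqref{round} still holds.

The neutral points are also divided into groups along the order of the cells. The initial group $Z_0$ has $n-r$ points of each color if $r>0$, and is empty if $r=0$. Every later group has $n$ points of each color. At most one new group begins in any cell. If one does, we must hand a prescribed number $t$ of points of each color from this cell to the previous group.

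To do so, order the neutral points of the cell from left to right, and consider the cyclic intervals of $2t$ points in this order. On average such an interval contains $t$ red points, and the count changes by at most 1 when the interval is shifted by one place. Hence some interval contains exactly $t$ points of each color. At most two vertical chords separate it from the other neutral points. We add these chords to $H_K$, which preserves \eqref{hk2}.

We now repeat \S\ref{sec:wire} for the surplus groups and add a third rail, always the outermost, for the neutral groups. Each row of the table acquires a neutral label at its beginning and another at its end. This creates no alternating pattern, and there are at most six labels, so Lemma 2 applies. At the start of the walk the three rails belong to $R_0$, $B_0$ and $Z_0$, and we join them to each other there.

The connected sets that result are the matched pairs of surplus groups, the neutral groups other than $Z_0$, and $R_0 \cup B_0 \cup Z_0$. Each has $n$ points of each color, except that the last has no points when $r=0$. The fence of \S\ref{sec:count} again gives \eqref{master}. Taking expectations and using \eqref{round}, \eqref{hk2} and the modified form of \eqref{tree}, we obtain the upper bound in \eqref{random}. \qed

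\section{Further Remarks}

\subsection{Very large districts.} If $\min(a,b) \gg k$ and the colors are finely mixed in varying proportions, sorting them is too expensive, and a district has to accept the local proportions. Its corridor then carries a load that depends on where it begins and ends. Two corridors with different loads cannot exchange their endpoints, which is how crossings were avoided in \S\ref{sec:wire}. We expect $L/k$ to be governed in this regime by a transport problem with an explicit non-crossing constraint, but we have not proved this.

\subsection{More colors.} With three colors, a corridor becomes a tree with three ends. The natural candidate for the leading term is a multi-marginal transport problem whose cost is the length of the Steiner tree. Crossing trees cannot in general be reconnected so that each keeps one end of each color. It would be interesting to know by how much this raises the length of the fence.

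\end{document}
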